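\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{\textbf{Minimal Multicast Networks with an Unbounded Gap between Scalar and Vector Solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector-linear network codes may solve a multicast network over a smaller alphabet than scalar-linear codes. In the previously known examples, the scalar alphabet is large only when the vector alphabet is large too. We show that in general there is no such relation.

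For every prime power $q$, every $t\geq2$, and every number $h\geq 3$ of source messages, we construct minimal multicast networks whose optimal vector solution uses the alphabet $\F_q^t$, and whose scalar solutions require arbitrarily large fields. In particular, the gap is unbounded already for three messages and two bits per edge. The proof rests on counting incidences in a projective plane.

We then show that these parameters are best possible, by finding the exact maximum gap over all networks with two source messages. We also bound the gap for sub-networks of minimal combination networks. Finally, we give minimal networks with a binary nonlinear solution whose vector-linear solutions require arbitrarily large alphabets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{multicast} network has one source, holding $h$ messages, and $N$ terminals, each demanding all of them. If the nodes may code, the demands can be met exactly when every cut has size at least $h$ \cite{ACLY00}. Linear coding suffices \cite{LYC03}, and any field with at least $N$ elements will do \cite{Jaggi05}. Since the alphabet determines the cost of the computations at the nodes, one would like it to be as small as possible.

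In a \emph{scalar} linear solution each edge carries a field element. In a \emph{vector} linear solution it carries an element of $\F_q^t$, and the coding coefficients are matrices \cite{EF11}. Write $q_s(\cN)$ and $q_v(\cN)$ for the least alphabet sizes with which a network $\cN$ has a solution of the first and the second kind, and set
\[ \gap(\cN)\eqdef q_s(\cN)-q_v(\cN). \]
There are non-multicast networks with a vector solution and no scalar linear solution at all \cite{MEKH03}. For multicast networks this cannot happen, and the question is how large the gap can be.

A positive gap was first found by Sun \emph{et al.}~\cite{Sun16}. Etzion and Wachter-Zeh \cite{EW18} obtained gaps of order $q^{\Theta(t^2)}$ for $h\geq4$, using generalized combination networks with a solution over $\F_q^t$. They asked for the largest field that a network with three messages and such a solution may require. Liu \emph{et al.}~\cite{Liu21} extended these results to further parameters, including $h=3$, and gave upper bounds. When the structure of a generalized combination network is fixed and only its middle layer grows, $q_s$ stays within $q^{O(t^2)}$. An error-correcting variant of the problem was recently studied in \cite{ZF26}.

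The work closest to ours is that of Cai, Chrisnata, Etzion, Schwartz, and Wachter-Zeh \cite{Cai20}, on \emph{minimal} networks, in which no edge can be spared. For $h=2$ they bounded the gap of a minimal network by $\psi(q^t+q^{t-1}-1)-q^t$, where $\psi$ rounds up to a prime power, and showed that their Kneser networks attain this when $q\geq5$ or $t\leq3$. For $h\geq3$ they obtained gaps of order $q^{\Theta(t)}$. They left open the problem of an upper bound for $h\geq 3$, and suggested that minimality might be what keeps the gap below that of \cite{EW18}.

Our main result is that no upper bound in terms of $q$, $t$, and $h$ exists, even for minimal networks. For all $q$, $t\geq2$, $h\geq3$, and $k\geq0$, we construct a minimal network with
\[ q_v(\cN)=q^t \qquad\text{and}\qquad q_s(\cN)\geq q^t\gamma^k, \]
where $\gamma>1$ depends only on $q$ and $t$ (Theorem~\ref{th:main} and Corollary~\ref{cor:allh}). This answers the questions of \cite{EW18} and \cite{Cai20} just mentioned. To our knowledge, no family of multicast networks with bounded $q_v$ and unbounded $q_s$ was known, minimal or not, for any number of messages. Our networks are obtained by adding layers of coding nodes to the Kneser networks of \cite{Cai20}. We prove that, in a scalar solution, the number of distinct coding vectors grows exponentially along these layers.

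We complement this with two upper bounds. For $h=2$ we determine the maximum gap over all networks, without assuming minimality. For sub-networks of minimal combination networks we prove $q_s\leq q^{(h-1)t+1}$. Thus a third message is necessary for an unbounded gap, and so is leaving the family of networks studied in \cite{Cai20}. Lastly, we show that the gap between nonlinear and vector-linear solutions, also asked about in \cite{EW18,Cai20}, is unbounded.

Section~\ref{sec:prelim} fixes notation. The networks are built in Section~\ref{sec:layered}, and their gap is bounded from below in Section~\ref{sec:three}. Section~\ref{sec:bounded} contains the upper bounds, and Section~\ref{sec:nonlinear} treats nonlinear solutions. Section~\ref{sec:conclude} closes with a discussion and open problems.

\section{Preliminaries}
\label{sec:prelim}

We mostly follow the notation of \cite{Cai20}. The set of prime powers is $\bP$, and $\psi(x)\eqdef\min\{q\in\bP : q\geq x\}$. For a vector space $V$ over $\F_q$, the set of its $s$-dimensional subspaces is $\sbinom{V}{s}$. Its size is $\sbinom{m}{s}_q$, where $m=\dim V$. A uniformly random member of $\sbinom{V}{s}$ lies in a given hyperplane with probability
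\begin{equation}
\label{eq:hyp}
\sbinom{m-1}{s}_q\Big/\sbinom{m}{s}_q=\frac{q^{m-s}-1}{q^m-1}.
\end{equation}

We use two more standard facts. First, two subspaces of equal dimension have a common complement. It may be built one vector at a time, because a space is never the union of two proper subspaces. Second, the largest family of pairwise trivially intersecting $t$-dimensional subspaces of $\F_q^{2t}$ has $q^t+1$ members. Such a family is called a \emph{spread}.

A network is a finite directed acyclic multigraph with a source $\sigma$, a set of terminals, and a number $h$ of messages. Every node lies on a path from $\sigma$ to a terminal. We identify the data sent on an edge with the row space of its global coding matrix. A \emph{$(q,t)$-linear solution} is then an assignment of a subspace $\cM(e)\subseteq\F_q^{ht}$, of dimension at most $t$, to each edge $e$, with the following properties. For a node $\nu\neq\sigma$, let $\cM(\nu)$ be the sum of the subspaces on the edges entering $\nu$. We require $\cM(e)\subseteq\cM(\nu)$ for each edge $e$ leaving $\nu$, and $\cM(\tau)=\F_q^{ht}$ for each terminal $\tau$.

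Thus $q_s(\cN)$ is the least $Q$ for which $\cN$ has a $(Q,1)$-linear solution, and $q_v(\cN)$ is the least $q^t$ for which it has a $(q,t)$-linear solution. A solution with $q^t=q_v(\cN)$ is \emph{vector-optimal}.

We specify a cut by its \emph{sink side}, a set of nodes that contains a terminal and does not contain $\sigma$. The size of the cut is the number of edges entering this set. A solvable network is \emph{minimal} if each of its edges crosses some cut of size $h$.

The minimal combination network $\cN_{h,r,h}$ has $r$ middle nodes, each fed by one edge from $\sigma$, and one terminal fed by each set of $h$ middle nodes.

\section{Layered Kneser Networks}
\label{sec:layered}

In this section and the next we fix $q\in\bP$ and $t\geq2$, and write $V\eqdef\F_q^{3t}$. The members of $\sbinom{V}{t}$ are called \emph{types}. Two types are \emph{disjoint} if they intersect trivially.

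\begin{construction}
\label{con:layered}
Let $d\geq0$. The \emph{layered Kneser network} $\cK^{(d)}_{q,t}$ has three source messages. Its inner nodes are \emph{relays} and \emph{mixers}, and each relay has a type and a level.
\begin{enumerate}
\item For each type $T$, add a relay of type $T$ and level $0$, fed by one edge from $\sigma$.
\item For $j=1,\dots,d$ in turn, and for each pair of relays of levels less than $j$ whose types $T,T'$ are disjoint, add a mixer fed by one edge from each of the two. For each $R\in\sbinom{T+T'}{t}$, add a relay of type $R$ and level $j$, fed by one edge from this mixer.
\item For each three relays, of any levels, whose types span $V$, add a terminal fed by one edge from each of the three.
\end{enumerate}
\end{construction}

For $d=0$ this is the Kneser network $\cK_{q,t;3}$ of \cite{Cai20}. The additional layers cost a vector solution nothing, as we now show.

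\begin{lemma}
\label{lem:qv}
For all $d\geq 0$, the network $\cK^{(d)}_{q,t}$ is minimal, it has a $(q,t)$-linear solution, and $q_v(\cK^{(d)}_{q,t})=q^t$.
\end{lemma}
\begin{IEEEproof}
Assigning $T$ to every edge that enters or leaves a relay of type $T$ gives a $(q,t)$-linear solution.

An edge entering a terminal $\tau$ crosses the cut with sink side $\{\tau\}$. Every relay $\nu$ feeds some terminal $\tau$, and the edge entering $\nu$ crosses the cut with sink side $\{\nu,\tau\}$. Consider now a mixer $\mu$ fed by relays of types $T,T'$. It feeds two relays $\nu,\nu'$ of these same types. Let $\tau$ be the terminal fed by $\nu$, $\nu'$, and a level-$0$ relay whose type is a complement of $T+T'$. Both edges entering $\mu$ cross the cut with sink side $\{\mu,\nu,\nu',\tau\}$. All of these cuts have size $3$, so the network is minimal.

Finally, take any $(\bar q,\bar t)$-linear solution. Write $V=T_0\oplus W$, where $T_0$ is a type, and let $T_1,\dots,T_{q^t+1}$ be a spread of $W$. Let $M_i$ be the subspace received by the level-$0$ relay of type $T_i$. For $1\leq i<j$ we have $M_0\oplus M_i\oplus M_j=\F_{\bar q}^{3\bar t}$. Hence the images of $M_1,\dots,M_{q^t+1}$ in the $2\bar t$-dimensional space $\F_{\bar q}^{3\bar t}/M_0$ have dimension $\bar t$ and pairwise intersect trivially. It follows that $q^t+1\leq\bar q^{\bar t}+1$.
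\end{IEEEproof}

A terminal examines only three relays. The next lemma will let us use the mixers to examine arbitrarily many at once. Given a family of types $\cF$, define $\cF_0\eqdef\cF$ and
\[
\cF_{i+1}\eqdef\cF_i\cup\bigcup_{\substack{T,T'\in\cF_i\\ T\cap T'=\{0\}}}\sbinom{T+T'}{t}.
\]

\begin{lemma}
\label{lem:closure}
If $\cF$ contains two disjoint types, and the members of $\cF$ together span $V$, then $\cF_{2t-1}$ contains three types that span $V$.
\end{lemma}
\begin{IEEEproof}
Let $T_1,T_2\in\cF$ be disjoint and put $W\eqdef T_1+T_2$, so that $\sbinom{W}{t}\subseteq\cF_1$. We prove by induction on $1\leq i\leq t$ that some $R\in\cF_{2i-1}$ satisfies $\dim(R+W)\geq2t+i$. The case $i=t$ gives the lemma. For $i=1$, take any member of $\cF$ not contained in $W$.

Let $i<t$, and let $R\in\cF_{2i-1}$ be as claimed. We may assume that $\dim(R+W)=2t+i$, since otherwise $R$ also serves for $i+1$. Then some $T\in\cF$ is not contained in $R+W$. As $\dim(R\cap W)\leq t$, there is $P\in\sbinom{W}{t}$ disjoint from $R$. Extend $T\cap(R+P)$ to a $t$-dimensional subspace $P'$ of $R+P$, and let $R'$ be a common complement of $P$ and $P'$ in $R+P$. Then
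\[ R'\in\cF_{2i},\qquad R'\cap T=\{0\},\qquad R'+W=R+W. \]
Hence $R'+T$ contains $i+1\leq t$ vectors that are linearly independent modulo $W$. Any $R''\in\sbinom{R'+T}{t}$ containing them belongs to $\cF_{2i+1}$ and satisfies $\dim(R''+W)\geq2t+i+1$.
\end{IEEEproof}

\section{Minimal Networks with Three or More Source Messages}
\label{sec:three}

We turn to scalar solutions. Let $k\geq0$ and $d\eqdef k+2t-1$, and fix a $(Q,1)$-linear solution of $\cK^{(d)}_{q,t}$. No relation between $Q$ and $q$ is assumed.

We call the one- and two-dimensional subspaces of $\F_Q^3$ \emph{points} and \emph{lines}, and view a line as a set of points. Two distinct points $p,p'$ lie on a unique line $pp'$, and each point lies on $Q+1$ lines. Every relay feeds a terminal of in-degree $3$, so the subspace it receives is nonzero, and is therefore a point.

For a type $T$ and $0\leq j\leq d$, let $S_j(T)$ be the set of points received by the relays of type $T$ and level at most $j$. These sets are nonempty and increase with $j$. The terminals and the mixers impose the following two conditions.
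\begin{itemize}
\item[(A)] If $T_1+T_2+T_3=V$ and $p_i\in S_d(T_i)$, then no line contains $p_1$, $p_2$, and $p_3$. In particular, $S_d(T)\cap S_d(T')=\emptyset$ when $T,T'$ are disjoint.
\item[(B)] If $j<d$, the types $T,T'$ are disjoint, $p\in S_j(T)$, and $p'\in S_j(T')$, then the line $pp'$ meets $S_{j+1}(R)$ for every $R\in\sbinom{T+T'}{t}$.
\end{itemize}

Our aim is to show that (A) and (B) force the sets $S_j(T)$ to keep growing. The argument was suggested by the classical theorem that a finite projective plane has no proper homomorphism onto another projective plane \cite{Dem59,Hug60}, although that theorem is not used.

We first restrict the types that may occur on one line or at one point. Define the following subspaces of $V$:
\[
Y(\ell)\eqdef\sum_{T:\,S_k(T)\cap\ell\neq\emptyset}T,
\qquad
Y(p)\eqdef\sum_{T:\,p\in S_k(T)}T.
\]

\begin{lemma}
\label{lem:span}
If a line $\ell$ meets both $S_k(T)$ and $S_k(T')$ for some disjoint types $T,T'$, then $Y(\ell)\neq V$. In addition, $\dim Y(p)\leq2t-1$ for every point $p$.
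\end{lemma}
\begin{IEEEproof}
Let $\cF$ be the family of types $R$ for which $\ell$ meets $S_k(R)$. We claim that $\ell$ meets $S_{k+i}(R)$ for all $R\in\cF_i$ and $0\leq i\leq2t-1$. Suppose this holds for some $i<2t-1$. Two disjoint members of $\cF_i$ then give two points of $\ell$, which are distinct by (A). The line through them is $\ell$, so (B) gives the claim for $i+1$. If $Y(\ell)=V$, then by Lemma~\ref{lem:closure} the line $\ell$ meets $S_d(R)$ for three types $R$ that span $V$. This contradicts (A).

Now suppose that $\dim Y(p)\geq2t$. Choose $T$ with $p\in S_k(T)$, and a $2t$-dimensional subspace $W$ with $T\subseteq W\subseteq Y(p)$. Let $T'$ be a complement of $W$ in $V$, and take $p'\in S_k(T')$. Then $T,T'$ are disjoint and $Y(pp')\supseteq W+T'=V$, contradicting the first part.
\end{IEEEproof}

The following second-moment count exploits the fact that each relevant line sees only the types inside one hyperplane of $V$.

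\begin{lemma}
\label{lem:count}
Let $(T,T')$ be a random pair of disjoint types, and suppose that for every hyperplane $H$ of $V$,
\begin{align*}
\Pr[T'\subseteq H\mid T]&\leq\rho_1 &&\text{whenever }T\subseteq H,\\
\Pr[T\subseteq H\mid T']&\leq\rho_2 &&\text{whenever }T'\subseteq H.
\end{align*}
Let $n\geq 1$, and for each type $R$ let $A(R)\subseteq S_k(R)$ have size at most $n$. Let $\cL$ be the set of lines $pp'$ with $p\in A(T)$ and $p'\in A(T')$, as $(T,T')$ ranges over its support. If every point of every $A(R)$ lies on at most $D$ lines of $\cL$, then
\[
\E\big[\abs{A(T)}\cdot\abs{A(T')}\big]\leq\sqrt{\rho_1\rho_2}\cdot n(n-1+D).
\]
\end{lemma}
\begin{IEEEproof}
Write $a_\ell(R)\eqdef\abs{\ell\cap A(R)}$. By (A), the sets $A(T)$ and $A(T')$ have no common point, so
\begin{equation}
\label{eq:cross}
\abs{A(T)}\cdot\abs{A(T')}=\sum_{\ell\in\cL}a_\ell(T)a_\ell(T').
\end{equation}
For each type $R$, two distinct points of $A(R)$ lie on at most one line of $\cL$, and one point lies on at most $D$. Hence
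\begin{align}
\sum_{\ell\in\cL}a_\ell(R)^2
&=\sum_{\ell\in\cL}a_\ell(R)(a_\ell(R)-1)+\sum_{\ell\in\cL}a_\ell(R)\nonumber\\
&\leq n(n-1+D).\label{eq:square}
\end{align}

Fix $\ell\in\cL$. By Lemma~\ref{lem:span} there is a hyperplane $H\supseteq Y(\ell)$, and $a_\ell(R)=0$ unless $R\subseteq H$. By the Cauchy--Schwarz inequality,
\begin{align*}
\E[a_\ell(T)a_\ell(T')]
&=\E\big[a_\ell(T)\mathbf{1}_{T'\subseteq H}\cdot a_\ell(T')\mathbf{1}_{T\subseteq H}\big]\\
&\leq\sqrt{\rho_1\E[a_\ell(T)^2]}\sqrt{\rho_2\E[a_\ell(T')^2]}\\
&\leq\tfrac12\sqrt{\rho_1\rho_2}\;\E\big[a_\ell(T)^2+a_\ell(T')^2\big].
\end{align*}
Summing over $\ell\in\cL$, and using \eqref{eq:cross} and \eqref{eq:square}, completes the proof.
\end{IEEEproof}

The rate of growth is expressed by the constants
\begin{gather}
\rho\eqdef\frac{q^t-1}{\sqrt{(q^{t+1}-1)(q^{2t-1}-1)}},\qquad
\varepsilon\eqdef\frac{q^{t-1}-1}{q^{2t}-1},\nonumber\\
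\gamma\eqdef\frac{1-\rho}{\rho+2\varepsilon}.\label{eq:gamma}
\end{gather}

\begin{lemma}
\label{lem:gamma}
For all $q\in\bP$ and $t\geq2$ we have $\gamma>\frac12q^{t/2}\geq1$.
\end{lemma}
\begin{IEEEproof}
Put $s\eqdef q^{t/2}$. Since $\frac{q^t-1}{q^{t+1}-1}<q^{-1}$ and $\frac{q^t-1}{q^{2t-1}-1}<q^{1-t}$, we have $\rho<1/s$. Also, $2\varepsilon<2q^{-t-1}\leq1/s^2$. Thus $\gamma>s(s-1)/(s+1)$, which is at least $s/2$ when $q^t\geq9$.

Two cases remain. For $(q,t)=(2,3)$ we have $\rho<1/3$ and $\varepsilon=1/21$, so $\gamma>14/9>\sqrt2$. For $(q,t)=(2,2)$ we have $\rho=3/7$ and $\varepsilon=1/15$, so $\gamma=60/59>1$.
\end{IEEEproof}

We come to the key step. Let $n_j\eqdef\min_T\abs{S_j(T)}$, where the minimum is over all types. To bound $\abs{S_{j+1}(U)}$ from below, we produce $U$ from pairs of types that each overlap $U$ in part. This is where the assumption $t\geq2$ is needed.

\begin{lemma}
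\label{lem:growth}
For all $0\leq j<k$ we have $n_{j+1}\geq\gamma n_j$.
\end{lemma}
\begin{IEEEproof}
Fix a type $U$, and write $n\eqdef n_j$ and $B\eqdef S_{j+1}(U)$. We must show that $\abs{B}\geq\gamma n$. Fix a decomposition
\[ V=U_1\oplus U_2\oplus Z,\qquad U=U_1\oplus U_2, \]
with $\dim U_1=1$, $\dim U_2=t-1$, and $\dim Z=2t$. Choose $(Z_1,Z_2)$ uniformly among the pairs of trivially intersecting subspaces of $Z$ with $\dim Z_1=t-1$ and $\dim Z_2=1$. Set
\[ T\eqdef U_1+Z_1,\qquad T'\eqdef U_2+Z_2. \]
These are disjoint types, and $U\subseteq T+T'$. Note that $T$ determines $Z_1$, and $T'$ determines $Z_2$.

We first find $\rho_1$ and $\rho_2$ for this pair. A hyperplane $H$ that does not contain $U$ never contains both $T$ and $T'$, so we may assume $U\subseteq H$. Then $H\cap Z$ is a hyperplane of $Z$. Given $Z_1$, the quotient $(Z_1+Z_2)/Z_1$ is a uniform one-dimensional subspace of $Z/Z_1$, which has dimension $t+1$. Given $Z_2$, the quotient $(Z_1+Z_2)/Z_2$ is a uniform $(t-1)$-dimensional subspace of $Z/Z_2$, which has dimension $2t-1$. By \eqref{eq:hyp} we may take
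\[ \rho_1=\frac{q^t-1}{q^{t+1}-1},\qquad \rho_2=\frac{q^t-1}{q^{2t-1}-1}, \]
and then $\sqrt{\rho_1\rho_2}=\rho$.

For each type $R$, choose $A_0(R)\subseteq S_j(R)$ of size exactly $n$, and let $A(R)\eqdef A_0(R)\setminus B$. Define $\cL$ as in Lemma~\ref{lem:count}. By (B), every line of $\cL$ meets $B$. A point outside $B$ therefore lies on at most $\abs{B}$ of these lines, and Lemma~\ref{lem:count} gives
\begin{equation}
\label{eq:upper}
\E\big[\abs{A(T)}\cdot\abs{A(T')}\big]\leq\rho n(n+\abs{B}).
\end{equation}

Next we show that little was lost by deleting $B$. Let $p\in B$. Since $j+1\leq k$, we have $U\subseteq Y(p)$, and so Lemma~\ref{lem:span} gives $\dim(Y(p)\cap Z)\leq t-1$. If $p\in A_0(T)$, then $Z_1\subseteq Y(p)\cap Z$. As $t\geq2$, the subspace $Z_1$ is nonzero, and a uniform nonzero vector of $Z_1$ is distributed as a uniform nonzero vector of $Z$. Hence
\[ \Pr[p\in A_0(T)]\leq\frac{q^{t-1}-1}{q^{2t}-1}=\varepsilon. \]
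The same argument, applied to $Z_2$, gives $\Pr[p\in A_0(T')]\leq\varepsilon$. Thus each of $x\eqdef\abs{A_0(T)\cap B}$ and $x'\eqdef\abs{A_0(T')\cap B}$ has expectation at most $\varepsilon\abs{B}$, and
\begin{align}
\E\big[\abs{A(T)}\cdot\abs{A(T')}\big]&=\E[(n-x)(n-x')]\nonumber\\
&\geq n^2-2\varepsilon n\abs{B}.\label{eq:lower}
\end{align}
Combining \eqref{eq:upper} and \eqref{eq:lower}, we obtain $(1-\rho)n\leq(\rho+2\varepsilon)\abs{B}$, as required.
\end{IEEEproof}

All the ingredients of the main result are now in place.

\begin{theorem}
\label{th:main}
Let $q\in\bP$, $t\geq2$, and $k\geq0$, and let $\gamma>1$ be given by \eqref{eq:gamma}. Then $\cN\eqdef\cK^{(k+2t-1)}_{q,t}$ is a minimal multicast network with three source messages, and
\[ q_v(\cN)=q^t,\qquad q_s(\cN)\geq q^t\gamma^k. \]
In particular, $\gap(\cN)\geq q^t(\gamma^k-1)$, which tends to infinity with $k$.
\end{theorem}
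\begin{IEEEproof}
Minimality and the value of $q_v$ were obtained in Lemma~\ref{lem:qv}, and $\gamma>1$ by Lemma~\ref{lem:gamma}. Consider any $(Q,1)$-linear solution. Since $n_0=1$, Lemma~\ref{lem:growth} gives $n\eqdef n_k\geq\gamma^k$.

Apply Lemma~\ref{lem:count} to a uniformly random pair $(T,T')$ of disjoint types, with sets $A(R)\subseteq S_k(R)$ of size exactly $n$, and with $D=Q+1$. Given $T$, the quotient $(T+T')/T$ is a uniform $t$-dimensional subspace of $V/T$. By \eqref{eq:hyp} and symmetry we may take $\rho_1=\rho_2=1/(q^t+1)$. We obtain
\[ n^2\leq\frac{n(n+Q)}{q^t+1}, \]
that is, $Q\geq q^tn\geq q^t\gamma^k$.
\end{IEEEproof}

The result carries over to more messages by a padding construction from \cite[Sec.~V]{Cai20}.

\begin{corollary}
\label{cor:allh}
For all $q\in\bP$, $t\geq2$, $h\geq3$, and $k\geq0$, there is a minimal multicast network $\cN'$ with $h$ source messages and a $(q,t)$-linear solution, such that $q_v(\cN')=q^t$ and $q_s(\cN')\geq q^t\gamma^k$.
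\end{corollary}
\begin{IEEEproof}
Add to the network $\cN$ of Theorem~\ref{th:main} a new source, with $3$ parallel edges to $\sigma$ and $h-3$ parallel edges to each terminal. A solution of $\cN$ extends to $\cN'$ by sending the new messages directly to the terminals. Conversely, in a $(\bar q,\bar t)$-linear solution of $\cN'$, all the old edges carry subspaces of $\cM(\sigma)$, whose dimension is at most $3\bar t$. Each terminal must receive $3\bar t$ dimensions over its old edges, so the old edges form a solution of $\cN$. The two networks are thus solvable for the same pairs $(\bar q,\bar t)$.

Each cut in the proof of Lemma~\ref{lem:qv} has one terminal on its sink side, so it now has size $h$. These cuts cover all edges except the three that enter $\sigma$. Those three cross the cut whose sink side consists of one terminal and all the old non-terminal nodes, and this cut also has size $h$.
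\end{IEEEproof}

\section{Networks with a Bounded Gap}
\label{sec:bounded}

We now show that the third message in Theorem~\ref{th:main} is necessary, as is some departure from the combination-network structure. Both proofs start from standard colorings of $q$-Kneser graphs by hyperplanes or by points (see \cite{CGR06}).

For two messages we drop the minimality assumption of \cite{Cai20}. We shall need the following result.

\begin{theorem}[\cite{BB66}]
\label{th:bb}
If every $s$-dimensional subspace of $\F_q^m$, $1\leq s\leq m$, contains a member of $\mathcal{B}\subseteq\sbinom{\F_q^m}{1}$, then $\abs{\mathcal{B}}\geq(q^{m-s+1}-1)/(q-1)$.
\end{theorem}

\begin{theorem}
\label{th:two}
Let $q\in\bP$ and $t\geq1$. Every multicast network $\cN$ with two source messages and a $(q,t)$-linear solution satisfies
\[ q_s(\cN)\leq\psi(q^t+q^{t-1}+\dots+q). \]
Equality holds for some such network with $q_v(\cN)=q^t$.
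\end{theorem}
\begin{IEEEproof}
Let $\cH$ be the set of hyperplanes of $\F_q^{2t}$ that contain a fixed $(t-1)$-dimensional subspace. Then $\abs{\cH}=q^t+\dots+q+1$, and every subspace of dimension at most $t$ lies in a member of $\cH$. We label each edge $e$ by some $H_e\in\cH$ containing $\cM(e)$, treating the nodes in topological order. If all the edges entering a node $\nu\neq\sigma$ have the same label $H$, then $\cM(\nu)\subseteq H$, and we give the label $H$ to all the edges leaving $\nu$. At any other node we choose the outgoing labels freely, subject to $\cM(e)\subseteq H_e$.

Let $Q\eqdef\psi(\abs{\cH}-1)$, and replace the labels by distinct one-dimensional subspaces of $\F_Q^2$. A node that receives a single label only forwards it, and a node that receives two different labels has all of $\F_Q^2$. Every terminal $\tau$ is of the second kind, because $\cM(\tau)$ lies in no hyperplane. We have obtained a $(Q,1)$-linear solution.

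For equality, take one middle node for each member of $\sbinom{\F_q^{2t}}{t}$, fed by one edge from $\sigma$. For each set of these subspaces that spans $\F_q^{2t}$, add a terminal fed by the corresponding nodes. This network has a $(q,t)$-linear solution, and considering a spread as in Lemma~\ref{lem:qv} shows that $q_v=q^t$.

In a $(Q,1)$-linear solution, every middle node feeds a terminal of in-degree $2$, and so receives one of the $Q+1$ one-dimensional subspaces of $\F_Q^2$. The subspaces indexing the nodes that receive the same one cannot span $\F_q^{2t}$. Hence there are at most $Q+1$ hyperplanes such that each member of $\sbinom{\F_q^{2t}}{t}$ lies in one of them. Passing to orthogonal complements and applying Theorem~\ref{th:bb}, we get $Q+1\geq q^t+\dots+q+1$.
\end{IEEEproof}

A vector-optimal solution with $t=1$ is a scalar solution, so the gap is then zero. Together with Corollary~\ref{cor:allh} and Theorem~\ref{th:two}, this covers all the parameters.

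\begin{corollary}
\label{cor:all}
Let $q\in\bP$, $t\geq1$, and $h\geq2$. The supremum of $\gap(\cN)$, over all multicast networks with $h$ source messages and a vector-optimal $(q,t)$-linear solution, equals
\[
\begin{cases}
0 & t=1,\\
\psi(q^t+q^{t-1}+\dots+q)-q^t & t\geq2,\ h=2,\\
\infty & t\geq2,\ h\geq3.
\end{cases}
\]
\end{corollary}

We next give an upper bound for the sub-networks considered in \cite{Cai20}. It uses the generator matrix of a Gabidulin code \cite{Gab85}.

\begin{theorem}
\label{th:sub}
If a sub-network $\cN$ of $\cN_{h,r,h}$, with $h$ source messages, has a $(q,t)$-linear solution, then
\[ q_s(\cN)\leq q^{(h-1)t+1}. \]
\end{theorem}
\begin{IEEEproof}
Since $\cN$ is solvable, each of its terminals has all $h$ incoming edges, and the subspaces received by the $h$ middle nodes feeding it are $t$-dimensional and form a direct sum. Fix a subspace $E\subseteq\F_q^{ht}$ of dimension $(h-1)t+1$, and identify it $\F_q$-linearly with $\F_Q$, where $Q\eqdef q^{(h-1)t+1}$. The subspace of the $i$th middle node contains a nonzero $y_i\in E$. Give this node the global coding vector
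\[ \big(y_i,y_i^q,\dots,y_i^{q^{h-1}}\big)\in\F_Q^h. \]
The $h$ elements $y_i$ belonging to a terminal are linearly independent over $\F_q$. The square matrix formed by their coding vectors is therefore a nonsingular Moore matrix \cite[Lemma~3.51]{LN97}, and the terminal can decode.
\end{IEEEproof}

In particular, for fixed $h\geq3$, the order $q^{\Theta(t)}$ found in \cite{Cai20} for the gap of Kneser networks is correct up to the constant in the exponent.

\section{Nonlinear Solutions}
\label{sec:nonlinear}

In a nonlinear solution the messages and the edge symbols come from one finite alphabet, and the nodes may apply arbitrary functions. Some multicast networks have a binary nonlinear solution and no binary linear one \cite{DFZ04}. Since a $(2,2)$-linear solution is a solution over an alphabet of size $4$, Theorem~\ref{th:main} already gives an unbounded gap between nonlinear and scalar-linear solutions.

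If the number of messages may grow, vector-linear solutions fall arbitrarily far behind as well. We combine the translation of graph coloring into network coding from \cite{LL04} with the well-known fact that orthogonality graphs have exponential chromatic number \cite{FR87}. In the case we need, that fact follows from the next theorem.

\begin{theorem}[\cite{FW81}]
\label{th:fw}
Let $m\in\bP$ and $m\leq w\leq n-m$. If $\cF$ is a family of $w$-subsets of an $n$-set, and $\abs{X\cap X'}\not\equiv w\pmod m$ for all distinct $X,X'\in\cF$, then $\abs{\cF}\leq\binom{n}{m-1}$.
\end{theorem}

\begin{theorem}
\label{th:nonlinear}
For every $h\geq3$ there is a minimal multicast network $\cN$ with $h$ source messages that has a binary nonlinear solution and satisfies
\[ \log_2 q_v(\cN)\geq\frac{0.18\cdot2^h-h-2}{h}. \]
\end{theorem}
\begin{IEEEproof}
Let $n\eqdef2^h$. Take a middle node, fed by one edge from $\sigma$, for each set $X\subseteq\{0,1\}^h$ of size $n/2$ that contains the zero word. For each pair with $\abs{X\cap X'}=n/4$, add a terminal fed by the nodes $X$ and $X'$ and by $h-2$ parallel edges from $\sigma$. Every middle node feeds a terminal. The cuts with sink sides $\{\tau\}$ and $\{X,\tau\}$, where $X$ feeds $\tau$, have size $h$ and cover all the edges.

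Given the source word $x\in\{0,1\}^h$, send to the node $X$ the bit indicating whether $x\in X$. The two sets of a terminal split $\{0,1\}^h$ into four cells of size $2^{h-2}$, and the terminal learns which cell contains $x$. The $h-2$ direct edges carry the position of $x$ in that cell. This is a binary solution, and the network is minimal.

Now consider a $(q,t)$-linear solution. Two middle nodes that share a terminal receive trivially intersecting $t$-dimensional subspaces of $\F_q^{ht}$. Color each middle node by a nonzero vector of its subspace. Two distinct sets of the same color satisfy $0<\abs{X\cap X'}<n/2$ and $\abs{X\cap X'}\neq n/4$. By Theorem~\ref{th:fw} with $w=n/2$ and $m=n/4$, each color is used at most $\binom{n}{n/4-1}\leq2^{0.82n}$ times, where we used the entropy bound on binomial coefficients. The number of middle nodes is $\frac12\binom{n}{n/2}\geq2^n/(4n)$, and there are fewer than $q^{ht}$ colors. Hence $(q^t)^h\geq2^{0.18n}/(4n)$, and the claim follows on taking logarithms.
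\end{IEEEproof}

\section{Conclusion}
\label{sec:conclude}

We have determined the supremum of the gap between scalar and vector linear solutions for all $q$, $t$, and $h\geq2$. It is finite for two messages, and infinite as soon as $h\geq3$ and $t\geq2$, even among minimal networks. The smallest instance, $h=3$ and $q_v=4$, is best possible in both parameters, since $q_v\leq3$ forces $t=1$. Regarding the comparison made in \cite{Cai20} with the networks of \cite{EW18}, the smaller gap of the Kneser networks is explained by their being sub-networks of minimal combination networks (Theorem~\ref{th:sub}). Minimality alone imposes no bound.

The price of our construction is its size. If $r_j$ is the number of relays of level at most $j$, then $r_j\leq r_0r_{j-1}^2$, so $\cK^{(d)}_{q,t}$ has $N\leq r_0^{3\cdot2^{d+1}}$ terminals. For fixed $q$ and $t$, Theorem~\ref{th:main} thus gives
\[ q_s=\Omega\big((\log N)^{\log_2\gamma}\big). \]
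The networks of \cite{EW18,Liu21} reach $q_s=N^{\Omega(1)}$, but their $q_v$ tends to infinity. We do not know whether $q_s$ can be polynomial in $N$ while $q_v$ stays bounded.

Two further problems remain open. For sub-networks of $\cN_{h,r,h}$ with $h\geq3$, the largest possible $q_s$ lies between roughly $q^t$ and $q^{(h-1)t+1}$, and the correct exponent is unknown. It would also be interesting to know whether the separation in Theorem~\ref{th:nonlinear} is possible with both the nonlinear alphabet and the number of messages fixed.

\end{document}
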